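# A short proof of the classification of 2-blocks of quasi-simple groups with abelian defect groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Eaton, Kessar, Külshammer and Sambale on 2-blocks of quasi-simple groups with abelian defect groups. It does not use the classification of the unipotent and quasi-isolated blocks of exceptional groups. A single induction shows instead that the connected centraliser of the semisimple label of such a block is a Levi subgroup.

## 1. Introduction

Let $\mathcal O$ be a complete discrete valuation ring of characteristic $0$ with algebraically closed residue field of characteristic $2$. Blocks and Morita equivalences are over $\mathcal O$. We prove the following theorem in full.

**Theorem A** (Eaton–Kessar–Külshammer–Sambale [EKKS, Theorem 6.1]). *Let $B$ be a block of a finite quasi-simple group $G$ with abelian defect group $P$. Then at least one of the following holds.*

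- *(i) $G/Z(G)$ is $A_1(2^a)$, ${}^2G_2(q)$ (with $q\ge 27$ an odd power of $3$) or $J_1$, the block $B$ is principal, and $P$ is elementary abelian.*
- *(ii) $G=Co_3$, and $B$ is its unique non-principal block with $P\cong C_2\times C_2\times C_2$.*
- *(iii) There is a finite group $\tilde G$ with $G\trianglelefteq\tilde G$ and $Z(G)\le Z(\tilde G)$ such that $B$ is covered by a nilpotent block of $\tilde G$.*
- *(iv) $B$ is Morita equivalent to a block $C$ of a subgroup $L_0\times L_1$ of $G$, where the defect groups of $C$ are isomorphic to $P$, the group $L_0$ is abelian, and the block of $L_1$ covered by $C$ has Klein four defect groups. In particular, $B$ is Morita equivalent to the tensor product of a nilpotent block and a block with Klein four defect groups.*

### Previous work

The only proof we know is in [EKKS, §§3–6]. Later work, such as [EL] and [ZZ], relies on it. The difficulty lies in the groups of Lie type in odd characteristic, where that proof combines the Bonnafé–Rouquier equivalence [BR] with:

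- the tables of unipotent blocks of exceptional groups at bad primes [En1];
- the tables of quasi-isolated blocks of exceptional groups [KM];
- the comparison of defect groups in [KM, Theorem 1.3], since generalised by Bonnafé, Dat and Rouquier [BDR];
- the description of the defect groups of all 2-blocks of classical groups [En2];
- a type-by-type determination of the Levi subgroups whose Sylow 2-subgroups are abelian modulo a central subgroup [EKKS, §3].

The exceptional covering groups are treated there by computer.

### What is new

We use none of these five items, nor [BDR], and we treat the exceptional covers by hand. The main new step is the following.

**Theorem B.** *Let $\mathbf H$ be a connected reductive group in odd characteristic with a Frobenius endomorphism $F$. Let $b$ be a 2-block of $\mathbf H^F$ with semisimple label $s$ and defect group $D$. If $[D,D]\le Z(\mathbf H)$, then $C^\circ_{\mathbf H^*}(s)$ is a Levi subgroup of $\mathbf H^*$.*

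Its proof comes down to the pigeonhole principle in a root system of type $A$, and it removes the need for the block tables. There are two further simplifications. A rank count (Lemma 1) replaces the comparison theorems for defect groups. An order count (Lemma 3) gives the direct product in (iv) for all types at once.

Three ideas are retained from [EKKS]: nilpotent covers come from a regular embedding, the equivalence in (iv) is that of Bonnafé and Rouquier, and this equivalence descends to central quotients. Induction through centralisers of 2-elements follows the method of Cabanes and Enguehard for classical groups. Like [EKKS], we use the classification of finite simple groups and the known lists of blocks of the sporadic groups and the Tits group.

## 2. Standard tools

### Blocks

Let $b$ be a block of a finite group $H$ with defect group $D$. For (B1)–(B3) see [NT, Chapter 5], and see [Wa] for the statement on nilpotent blocks.

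**(B1)** If $N\trianglelefteq H$, the blocks of $N$ covered by $b$ are $H$-conjugate, and one of them has defect group $D\cap N$.

**(B2)** Let $Z\le Z(H)$. The blocks of $H/Z$ correspond by domination to the blocks of $H$ on which $O_{2'}(Z)$ acts trivially. The block corresponding to $b$ has defect group $DZ/Z\cong D/O_2(Z)$, and it is nilpotent if $b$ is.

**(B3)** For $x\in D$ there is a block $e$ of $C_H(x)$ with $e^H=b$. Its defect groups contain $O_2(C_H(x))$ and are conjugate to subgroups of $D$.

**(B4)** If $D\cap[H,H]$ is cyclic, then $b$ is nilpotent. Indeed, let $g$ have odd order and normalise $Q\le D$. It acts trivially on the cyclic 2-group $Q\cap[H,H]$ and on the quotient of $Q$ by this subgroup. So it centralises $Q$.

### Reductive groups

In §§2–6, $\mathbf H$ is a connected reductive group in odd characteristic $p$, and $F$ is a Frobenius endomorphism defining an $\mathbb F_q$-structure. We write $H=\mathbf H^F$, and similarly for other letters. Recall that $Z(H)=Z(\mathbf H)^F$.

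The *components* of $\mathbf H$ are the simple factors of $[\mathbf H,\mathbf H]$. Those of type $A,B,C,D$ are *classical*. We call $\mathbf H$ *transitive* if its components form exactly one $F$-orbit.

**(R1) Labels** [CE, Theorem 9.12]. Each block $b$ of $H$ meets the Lusztig series $\mathcal E(H,s)$ for a unique class of semisimple elements $s\in H^*$ of odd order. We call $s$ the *label* of $b$, and call $b$ *unipotent* if $s=1$. If $s$ is central, then $b$ is a unipotent block tensored with a linear character.

Put $\mathbf C_b=C^\circ_{\mathbf H^*}(s)$. Let $(\mathbf T,\theta)$ be a pair corresponding to $s$ under duality. The roots $\alpha$ of $(\mathbf H,\mathbf T)$ with $\alpha^\vee(s)=1$ form a root system $\Phi_b$, dual to that of $\mathbf C_b$.

**(R2) Restriction** [Bo2, §11], [DM, Chapter 13]. Let $\pi:\mathbf X\to\mathbf H$ be the inclusion of an $F$-stable closed connected normal subgroup, or the simply connected covering of a semisimple such subgroup. If $\chi\in\mathcal E(H,s)$, then the constituents of $\chi\circ\pi$ lie in $\mathcal E(X,\pi^*(s))$, where $\pi^*$ is the dual surjection. If $F$ cyclically permutes the factors of $\mathbf X=\mathbf X_1\times\dots\times\mathbf X_t$, then the isomorphism $X\cong\mathbf X_1^{F^t}$ respects Lusztig series.

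**(R3) Centralisers** [BM, Théorème 3.2]. Let $x\in H$ be a 2-element such that $\mathbf M=C_{\mathbf H}(x)$ is connected. By Steinberg's theorem this always holds when $\mathbf H$ is simply connected. Let $e$ be a block of $M$ with $e^H=b$. Then a pair $(\mathbf T,\theta)$ corresponding to the label of $e$ also corresponds to the label of $b$. With respect to this pair,
$$\Phi_e=\{\alpha\in\Phi_b:\alpha(x)=1\}.$$

**(R4) Degrees** [DM, 13.20, 13.23, 13.24]. By Lusztig's Jordan decomposition, the 2-defect of any $\chi\in\mathcal E(H,s)$ is at least that of some unipotent character of $C^\circ_{\mathbf H^*}(s)^F$. Group orders and unipotent character degrees are unchanged by central isogenies.

**(R5) Classical groups** [CE, Theorem 21.14], with [DeM] for ${}^3D_4$. If $\mathbf H$ is transitive with classical components, then the principal block is the only unipotent block of $H$. Hence every block with central label has the Sylow 2-subgroups as defect groups.

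**(R6) The Bonnafé–Rouquier equivalence** [BR, Théorème B′]. Let $\mathbf L$ and $\mathbf L^*$ be dual $F$-stable Levi subgroups with $C_{\mathbf H^*}(s)\le\mathbf L^*$. Let $\mathbf V$ be the unipotent radical of a parabolic subgroup with Levi complement $\mathbf L$. The group $H\times L$ acts on
$$\mathbf Y=\{y\mathbf V\in\mathbf H/\mathbf V: y^{-1}F(y)\in\mathbf VF(\mathbf V)\}$$
by $(g,l)\cdot y\mathbf V=gyl^{-1}\mathbf V$.

The cohomology of $\mathbf Y$ gives a bijection between the blocks $c$ of $L$ and the blocks $b$ of $H$ with label $s$, and a Morita equivalence between corresponding blocks. The induced bijection $\mathrm{Irr}(c)\to\mathrm{Irr}(b)$ is $\pm R_{\mathbf L}^{\mathbf H}$, with a constant sign. It multiplies degrees by $|H:L|_{p'}$.

No enlargement of $\mathcal O$ is needed here. The bimodule is cut out of $\mathcal O\otimes H_c^*(\mathbf Y,\mathbb Z_2)$ by block idempotents, and the property of inducing a Morita equivalence descends along faithfully flat extensions.

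**(R7) Permutation modules** [Ri, §3]. Let a finite group $\Gamma$ act on a quasi-projective variety $\mathbf Y$ in characteristic $p$. Then $H_c^*(\mathbf Y,\mathbb Z_2)$ is the cohomology of a bounded complex of direct summands of finite sums of modules $\mathbb Z_2[\Gamma/\Gamma_y]$, where the $\Gamma_y$ are point stabilisers.

Finally, fix a regular embedding $\mathbf H\trianglelefteq\tilde{\mathbf H}$ [CE, §15.1]. Thus $Z(\tilde{\mathbf H})$ is connected and $\tilde{\mathbf H}=\mathbf HZ(\tilde{\mathbf H})$. The dual map $\tilde H^*\to H^*$ is onto, and semisimple elements of $\tilde{\mathbf H}^*$ have connected centralisers.

## 3. Passing to a Levi subgroup

The following lemma also follows from [BDR], but it has a short direct proof. For related results on $p$-permutation equivalences see [BP].

**Lemma 1.** *Let $b$ and $c$ correspond as in (R6). For suitable defect groups there are an isomorphism $\eta:D_b\to D_c$ and an element $y\in\mathbf H$ such that $y^{-1}gy\in\eta(g)\mathbf V$ for all $g\in D_b$. In particular, $\eta$ is the identity on $O_2(Z(H))$.*

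*Proof.* The bijection of characters preserves defects, so the defect groups of $b$ and $c$ have the same order $2^d$. By a theorem of Brauer [Br], the 2-part of $\sum_{\psi\in\mathrm{Irr}(c)}\psi(1)^2$ is $|L|_2^2/2^d$. The $(b,c)$-component of $\sum_i(-1)^iH^i_c(\mathbf Y)$ has virtual dimension
$$\pm|H:L|_{p'}\sum_{\psi\in\mathrm{Irr}(c)}\psi(1)^2,$$
whose 2-part is therefore $|H\times L|_2/2^d$.

By (R7), this dimension is a signed sum of ranks of indecomposable $(b,c)$-bimodules which are free over $\mathcal O$ and whose vertices fix points of $\mathbf Y$. By Green's theorem [NT, Chapter 4], an indecomposable lattice with vertex $R$ has rank divisible by $|H\times L:R|_2$. So one of these bimodules has a vertex $R$ with $|R|\ge2^d$. Moreover $R\le D_b\times D_c$ for suitable defect groups.

Let $R$ fix $y\mathbf V$. Then $y^{-1}gy\in l\mathbf V$ for all $(g,l)\in R$. Since $\mathbf V$ contains no involution, $g=1$ if and only if $l=1$. Thus $R$ projects injectively, and hence bijectively, to both $D_b$ and $D_c$. It is the graph of the required isomorphism. The last assertion follows from $Z(H)\le\mathbf L$ and $\mathbf L\cap\mathbf V=1$. ∎

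The next lemma needs only the *connected* centraliser to lie in $\mathbf L^*$.

**Lemma 2.** *Let $b$ be a block of $H$ with label $s$ and defect group $D$. Let $\mathbf L$ and $\mathbf L^*$ be dual $F$-stable Levi subgroups with $\mathbf C_b\le\mathbf L^*$. Then $L$ has a block $c$, with label $s$ and defect group $D_c$, such that:*

- *(a) there is an isomorphism $D\to D_c$ which is the identity on $O_2(Z(H))$;*
- *(b) if $D_c\cap[\mathbf L,\mathbf L]$ is cyclic, then $b$ is covered by a nilpotent block of $\tilde H$.*

*Proof.* Let $\tilde b$ be a block of $\tilde H$ covering $b$. By (R2) we may choose its label $\tilde s$ above $s$. The centraliser of $\tilde s$ is connected, so it lies in the preimage of $\mathbf L^*$. This preimage is dual to $\tilde{\mathbf L}=\mathbf LZ(\tilde{\mathbf H})$. Hence (R6) and Lemma 1 give a block $\tilde c$ of $\tilde L$ and an isomorphism $\eta:D_{\tilde b}\to D_{\tilde c}$.

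As $\mathbf V\le\mathbf H\trianglelefteq\tilde{\mathbf H}$, the map $\eta$ sends $D_{\tilde b}\cap H$ onto $D_c:=D_{\tilde c}\cap L$. By (B1), the first group is $\tilde H$-conjugate to $D$, and the second is a defect group of a block $c$ of $L$ covered by $\tilde c$. By (R2), $c$ has label $s$. This proves (a).

If $D_c\cap[\mathbf L,\mathbf L]$ is cyclic, then $\tilde c$ is nilpotent by (B4), since $[\tilde L,\tilde L]\le[\mathbf L,\mathbf L]$. A block Morita equivalent over $\mathcal O$ to a nilpotent block is nilpotent [Pu, Theorem 8.2]. So $\tilde b$ is nilpotent. ∎

Call a block of $H$ with defect group $D$ **almost abelian** if $[D,D]\le Z(\mathbf H)$. If the block $b$ in Lemma 2 is almost abelian, then (a) gives
$$[D_c,D_c]=[D,D]\le Z(\mathbf H).\tag{1}$$
In particular, $c$ is then almost abelian too.

## 4. Classical components

**Lemma 3.** *Let $\mathbf X$ be a transitive connected reductive group with $t$ components. Suppose that a Sylow 2-subgroup $Q$ of $X$ satisfies $[Q,Q]\le Z(\mathbf X)$. Then the components have type $A_1$, $t$ is odd, and*
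$$X=Z^\circ(\mathbf X)^F\times[\mathbf X,\mathbf X]^F,\qquad[\mathbf X,\mathbf X]^F\cong SL_2(q^t),\qquad q^t\equiv\pm3\pmod 8 .$$
*In particular, the second factor has Sylow 2-subgroups isomorphic to $Q_8$.*

*Proof.* Let $\pi:\mathbf K\to[\mathbf X,\mathbf X]$ be the simply connected covering. Then $K\cong\mathbf K_1^{F^t}$ with $\mathbf K_1$ simple. The highest root $\alpha$ of $\mathbf K_1$ gives a subgroup $SL_2(q^t)$ of $\mathbf K_1^{F^t}$. Its involution $\alpha^\vee(-1)$ is a commutator in a subgroup $Q_8$, so by hypothesis it is central in $\mathbf K_1$. In rank at least $2$ this is impossible, as some root $\beta$ has $\langle\beta,\alpha^\vee\rangle=1$. Hence $K\cong SL_2(q^t)$.

The image of $X$ in the adjoint group lies between $PSL_2(q^t)$ and $PGL_2(q^t)$, and it has abelian Sylow 2-subgroups. So it equals $PSL_2(q^t)$, and $q^t\equiv\pm3\pmod8$. Therefore $t$ is odd and $X=Z(\mathbf X)^F\pi(K)$.

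Let $u\in Z(\mathbf X)^F$. Choose $v\in Z(\mathbf K)\cong C_2^t$ with $\pi(v)\equiv u$ modulo $Z^\circ(\mathbf X)$. Then $w=vF(v)\cdots F^{t-1}(v)$ is $F$-fixed. Since $t$ is odd and $v^2=1$, we have $\pi(w)\equiv u^t\equiv u$. Thus $u\in Z^\circ(\mathbf X)^F\pi(K)$.

The homomorphism $Z^\circ(\mathbf X)^F\times K\to X$ is therefore onto. It comes from an isogeny, so the two groups have the same order, and it is an isomorphism. Likewise $\pi(K)=[\mathbf X,\mathbf X]^F$ by orders. ∎

**Corollary 4.** *Let $b$ be an almost abelian block of $H$ with defect group $D$. Suppose that $\mathbf C_b$ is a Levi subgroup, with dual $\mathbf L\le\mathbf H$. Let $\mathbf X$ be an $F$-stable closed connected normal subgroup of $\mathbf L$ which is transitive with classical components. Then the conclusions of Lemma 3 hold for $\mathbf X$, and the involution of $[\mathbf X,\mathbf X]^F$ lies in $[D,D]$.*

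*In particular, every classical component of $\Phi_b$ has type $A_1$, and if there is one then $D$ is non-abelian.*

*Proof.* The block $c$ of Lemma 2 has central label. By (R2), (R5) and (B1), $D_c\cap X$ is a Sylow 2-subgroup of $X$. Now apply (1) and Lemma 3. For the last sentence, take $\mathbf X$ to be the product of an $F$-orbit of classical components of $\mathbf L$. ∎

## 5. Proof of Theorem B

Let $(\mathbf H,F,b)$ be a counterexample with $\dim\mathbf H$ minimal.

**Step 1. We may assume that $\mathbf H$ is simple and simply connected, and that $\mathbf C_b$ is semisimple.**

The centraliser $\mathbf L^*$ of $Z^\circ(\mathbf C_b)$ is an $F$-stable Levi subgroup containing $\mathbf C_b$. Lemma 2 gives an almost abelian block $c$ of $L$ with $\mathbf C_c=\mathbf C_b$. Levi subgroups of $\mathbf L^*$ are Levi subgroups of $\mathbf H^*$, so minimality forces $\mathbf L=\mathbf H$. Thus $\Phi_b$ is a proper subsystem of full rank.

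Choose a component of $\mathbf H$ whose roots do not all lie in $\Phi_b$. Let $\pi:\mathbf X_1\times\dots\times\mathbf X_t\to\mathbf H$ be the simply connected covering of the product of its $F$-conjugates. By (B1), (B2) and (R2), the group $\mathbf X_1^{F^t}$ has an almost abelian block $b'$ for which $\Phi_{b'}$ is again proper and of full rank. This is also a counterexample, and we replace $(\mathbf H,F,b)$ by it.

Now $\mathbf H^*$ is adjoint, and $s\neq1$ has semisimple connected centraliser. By the Borel–de Siebenthal description of such elements (see [Bo1]), the diagram of $\mathbf C_b$ is the extended Dynkin diagram with one node deleted. The order of $s$ is the coefficient of that node in the highest root. As this order is odd, the possibilities are:

| $\mathbf H$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\Phi_b$ | $A_2$ | $2A_2$ | $3A_2$ | $A_5+A_2$ | $A_8,\ 2A_4,\ E_6+A_2$ |

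So $\Phi_b$ has a component of type $A_n$ with $n\ge2$, and in type $E_7$ we take $n=5$. The centre of $\mathbf H$ has order $2$ in type $E_7$. In the other types it has odd order, and then $D$ is abelian.

**Step 2. $D$ is not central.**

Take $\chi\in\mathrm{Irr}(b)\cap\mathcal E(H,s)$. By (R4), its defect is at least a sum of defects of unipotent characters, one for each $F$-orbit of components of $\mathbf C_b$. For a classical orbit, that character lies in the principal block of a group of even order, by (R5), so its defect is positive. Hence $|D|\ge2$, and $|D|\ge4$ in type $E_7$. So $D\not\le Z(\mathbf H)$.

**Step 3. The contradiction.**

Choose $x\in D\setminus Z(\mathbf H)$ with $x^2\in Z(\mathbf H)$. Let $e$ be a block of $C_H(x)$ as in (B3); it is almost abelian. The group $C_{\mathbf H}(x)$ is connected reductive of smaller dimension. So $\mathbf C_e$ is a Levi subgroup by minimality, and Corollary 4 applies to $e$.

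Use the torus in (R3), and write the chosen component of $\Phi_b$ as
$$\{\varepsilon_i-\varepsilon_j:1\le i,j\le n+1,\ i\ne j\}.$$
Every root takes the value $\pm1$ at $x$. So there are signs $\sigma_1,\dots,\sigma_{n+1}$ with $(\varepsilon_i-\varepsilon_j)(x)=\sigma_i\sigma_j$. Suppose that the more frequent sign occurs $m+1$ times. By (R3), $\Phi_e$ has a component of type $A_m$. Here $m\ge1$ because $n\ge2$, and $m\ge2$ if $n=5$.

Corollary 4 says that $m=1$ and that the defect groups of $e$ are non-abelian. The first conclusion excludes type $E_7$. The second excludes all other types, since there $D$ is abelian. ∎

The same kind of argument handles the unipotent blocks of exceptional groups.

**Lemma 5.** *Let $\mathbf H$ be simple, simply connected and of exceptional type. Let $D$ be a defect group of an almost abelian unipotent block of $H$. Then $D$ is cyclic, or $\mathbf H$ has type $E_7$ and $D\cong Q_8$.*

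*Proof.* The centralisers of non-central involutions in $\mathbf H$ have the following root systems [GLS, §4.3].

| $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| $2A_1$ | $B_4,\ C_3+A_1$ | $D_5,\ A_5+A_1$ | $D_6+A_1$ | $D_8,\ E_7+A_1$ |

Suppose that $D$ contains such an involution $x$. By (B3) and (R3), $C_H(x)$ has an almost abelian unipotent block whose defect groups embed in $D$. Apply Corollary 4 to this block. In type $E_7$ the component $D_6$ gives a contradiction. In the other types $D$ is abelian, so any classical component gives a contradiction.

Thus every involution of $D$ is central in $\mathbf H$. Outside type $E_7$ this means $D=1$. In type $E_7$ the group $D$ has at most one involution, so it is cyclic or generalised quaternion. As $|[D,D]|\le2$, it is cyclic or $Q_8$. ∎

## 6. Theorem A in odd characteristic

**Proposition 6.** *Let $\mathbf H$ be simple and simply connected. Let $b$ be an almost abelian block of $H$ with label $s$ and defect group $D$. Then one of the following holds.*

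- *(a) $b$ is covered by a nilpotent block of $\tilde H$.*
- *(b) $D\cong Q_8$.*
- *(c) $Z(\mathbf H)$ is a 2-group, and $C_{\mathbf H^*}(s)$ is a Levi subgroup. Its dual $\mathbf L$ is transitive of type $A_1^t$, and $L=A\times SL_2(q^t)$ with $A$ abelian and $q^t\equiv\pm3\pmod 8$. The involution of $SL_2(q^t)$ lies in $[D,D]$.*

*Proof.* By Theorem B, $\mathbf C_b$ is dual to an $F$-stable Levi subgroup $\mathbf L$. Take $c$ and $D_c$ from Lemma 2. The group $[\mathbf L,\mathbf L]$ is simply connected, and its Dynkin diagram is a subdiagram of that of $\mathbf H$.

*Case 1: $\mathbf L$ has no classical component.* Then $[\mathbf L,\mathbf L]$ is trivial or simple of exceptional type. By (B1) and (R2), $D_c\cap[\mathbf L,\mathbf L]$ is a defect group of an almost abelian unipotent block of $[\mathbf L,\mathbf L]^F$. If it is cyclic, Lemma 2 gives (a). Otherwise, by Lemma 5, it is $Q_8$ and $[\mathbf L,\mathbf L]$ has type $E_7$. By (1), $Z(\mathbf H)\ne1$, so $\mathbf H$ is not of type $E_8$. Hence $\mathbf L=\mathbf H$, and (b) holds.

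*Case 2: $\mathbf L$ has a classical component.* By Corollary 4, $|Z(\mathbf H)|$ is even, so $\mathbf H$ is classical or of type $E_7$. Since $E_6+A_1$ is not a subdiagram of $E_7$, all components of $\mathbf L$ are classical. So they all have type $A_1$.

We claim that $\mathbf L$ is transitive. Choose simple roots for which $\mathbf L$ is a standard Levi subgroup. The $F$-orbits of components correspond to disjoint non-empty sets $J_1,\dots,J_k$ of simple roots. By Corollary 4, each involution
$$z_i=\prod_{\alpha\in J_i}\alpha^\vee(-1)$$
is central in $\mathbf H$. The simple coroots form a basis of the cocharacter lattice, so $z_i$ determines $J_i$. If $Z(\mathbf H)$ is cyclic, it follows that $k=1$. Otherwise $\mathbf H$ has type $D_n$ with $n$ even. In Bourbaki's numbering its three central involutions correspond to
$$\{n-1,n\},\qquad\{1,3,\dots,n-3,n-1\},\qquad\{1,3,\dots,n-3,n\}.$$
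No two of these sets are disjoint, so again $k=1$.

Corollary 4 now applies with $\mathbf X=\mathbf L$. It gives $L=A\times SL_2(q^t)$ as in (c), with $A=Z^\circ(\mathbf L)^F$ and $t$ odd.

Suppose that $\mathbf H$ is not of type $A$. Then $Z(\mathbf H)$ is a 2-group. The exponent of $C_{\mathbf H^*}(s)/\mathbf C_b$ divides both $|Z(\mathbf H)|$ and the odd order of $s$ [DM, 13.14, 13.15]. So $C_{\mathbf H^*}(s)=\mathbf C_b$, and (c) holds.

Suppose finally that $\mathbf H=SL_n$. Then $z_1=-I_n$, so $n=2t$. In a suitable basis,
$$Z^\circ(\mathbf L)=\{\mathrm{diag}(a_1I_2,\dots,a_tI_2):a_1\cdots a_t=1\}.$$
The map $F$ permutes the $a_i$ cyclically and raises them to the power $r$, where $r=q$ in the linear case and $r=-q$ in the unitary case. Hence $|A|=|1+r+\dots+r^{t-1}|$, which is odd. So the Sylow 2-subgroups of $L$ are isomorphic to $Q_8$. As $D\cong D_c\le L$ is non-abelian, (b) holds. ∎

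**Proof of Theorem A for $G=H/Z$, where $\mathbf H$ is simple and simply connected, $H$ is quasi-simple and $Z\le Z(H)$.**

Let $b$ be the block of $H$ dominating $B$, and let $D$ be a defect group of $b$. Since $P\cong D/O_2(Z)$ is abelian, $[D,D]\le Z$. So Proposition 6 applies.

In case (a), put $\tilde G=\tilde H/Z$. Then $Z(G)=Z(H)/Z\le Z(\tilde G)$. By (B2), the nilpotent block covering $b$ dominates a nilpotent block of $\tilde G$ covering $B$. This is (iii).

In case (b), $O_2(Z)$ is central in $D\cong Q_8$ and contains $[D,D]$. So $P$ is a Klein four group, and (iv) holds with $L_0=1$ and $L_1=G$.

In case (c), let $z$ be the involution of $SL_2(q^t)$. Then $z\in Z\le A\times\langle z\rangle$, so
$$L/Z=L_0\times L_1,\qquad L_0=A/(A\cap Z),\qquad L_1=PSL_2(q^t).$$
Let $c$ correspond to $b$ under (R6), and let $C$ be the block of $L/Z$ that it dominates. Left and right multiplication by an element of $Z$ agree on $\mathbf Y$. So $b$ and $c$ are Morita equivalent as algebras over $\mathcal OZ$. Base change along the augmentation $\mathcal OZ\to\mathcal O$ shows that $B$ and $C$ are Morita equivalent.

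By Lemma 1 and (B2), the defect groups of $C$ are isomorphic to $P$. By (R5) they are Sylow 2-subgroups of $L/Z$. Hence the block of $L_1$ covered by $C$ has Klein four defect groups. This is (iv). ∎

## 7. The remaining groups

Put $S=G/Z(G)$, and let $\bar P$ be the image of $P$ in $S$. By (B2), we may also regard $\bar P$ as a defect group of a block of $G/O_2(Z(G))$.

Call $P$ *small* if it is central, cyclic or a Klein four group. In the first two cases $B$ is nilpotent, and (iii) holds with $\tilde G=G$. In the third, (iv) holds with $L_1=G$. We now go through the classification of finite simple groups. For Schur multipliers and involution centralisers see [GLS] and [At].

**Alternating groups.** Let $S=A_n$. For $n=6,7$ the Sylow 2-subgroups of $G$ are $D_8$ or $Q_{16}$, so $P$ is small. Otherwise $|Z(G)|\le2$. The defect groups of blocks of $S_n$ are Sylow 2-subgroups of subgroups $S_{2w}$ [JK, §6.2]. By (B1), $\bar P$ is therefore a Sylow 2-subgroup of some $A_{2w}$. Being abelian, it is trivial or the four-group of $A_4$. The latter lifts to $Q_8$ in $2.A_n$, so it can occur only when $G=A_n$. Thus $P$ is small.

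**Exceptional covers in odd characteristic.** Apart from the Ree groups and the covers of $A_6$, the only groups in odd characteristic not treated in §6 are covers of $PSU_4(3)$, $G_2(3)$ and $\Omega_7(3)$. Apply (B3) to $G/O_2(Z(G))$, whose centre has odd order. This shows that
$$O_2(C_S(x))\text{ is abelian for every involution }x\in\bar P.\tag{2}$$

Each of $PSU_4(3)$ and $G_2(3)$ has a single class of involutions. The centraliser has a normal subgroup $SL_2(3)\circ SL_2(3)$, whose largest normal 2-subgroup is non-abelian. So $\bar P=1$ by (2), and $P$ is central.

An involution of $\Omega_7(3)$ has a $(-1)$-eigenspace of dimension $2$, $4$ or $6$ with square discriminant. In dimension $4$ its centraliser has the normal subgroup $\Omega_4^+(3)=SL_2(3)\circ SL_2(3)$, which (2) excludes. In dimensions $2$ and $6$ it lifts to elements of order $4$ in $\mathrm{Spin}_7(3)$. Hence the preimage $\hat P$ of $\bar P$ in $\mathrm{Spin}_7(3)$ has a unique involution, and so is cyclic or generalised quaternion. The abelian group $P$ is isomorphic to $\hat P$ or $\bar P$, so it is small.

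**Ree groups.** Let $S={}^2G_2(q)$ with $q\ge27$. Then $G=S$, and its Sylow 2-subgroups are elementary abelian of order $8$ and self-centralising. If $P$ is not small, it is a Sylow subgroup. Then $B$ is principal by Brauer's third main theorem, and (i) holds.

**Characteristic 2.** The groups $Sp_4(2)'\cong A_6$ and $G_2(2)'\cong PSU_3(3)$ have been treated, and the Tits group is treated below. For the other groups of Lie type in characteristic $2$, the exceptional part of the multiplier is a 2-group. So $G/O_2(Z(G))$ is a quotient of the corresponding simply connected finite group.

By [Hu], $\bar P$ is then trivial or a Sylow 2-subgroup of $S$. In the first case $P$ is central. In the second, $S$ has abelian Sylow 2-subgroups, so $S=SL_2(2^a)$. For $a=2$ this is $A_5$. For $a\ge3$ we have $G=S$, and $P$ is elementary abelian and self-centralising. So $B$ is principal, and (i) holds.

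**Sporadic groups and the Tits group.** Among these simple groups only $J_1$ has abelian Sylow 2-subgroups. They are elementary abelian, and $J_1$ has trivial multiplier. So if $B$ is principal, (i) holds.

For a non-principal block of a sporadic group or one of its covers, the lists in [La] and [No] show that $P$ is cyclic or has order $4$, with the single exception in (ii). The Tits group has trivial multiplier, and its non-principal blocks have defect zero [JLPW].

This completes the proof of Theorem A. ∎
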